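\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{\bf Formation and structure of multidimensional shock waves for the scalar conservation law without nondegeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the entropy solution of $\p_tu+\operatorname{div}F(u)=0$ in $n$ space dimensions around a first blowup point, for arbitrary bounded $C^p$ initial data. No nondegeneracy of the data and no convexity of the flux is assumed. A shock of increasing strength always issues from the blowup point, and the solution is $C^p$ off the closure $\Sigma$ of its jump set. If $p\ge2$, then $\Sigma$ has finite area. Outside a closed set of dimension at most $n-1+\frac1{p-1}$, it is locally one Lipschitz shock surface between two $C^p$ states. At a blowup point of finite type $k$, which is the only possibility for analytic data, there are at most $k$ shocks on each line of a fixed transversal direction, and we give anisotropic estimates of the singularity. A unimodality condition, which allows degeneracy of infinite order, gives a single $C^1$ shock. In type $1$ with $p\ge4$ the shock is $C^{p/2}$ up to its edge. Examples show that the bound $k$ and the exponent $p/2$ are optimal, and that ``Lipschitz'' cannot be replaced by ``differentiable'', even for $C^\infty$ data.
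\end{abstract}

\begin{quote}{\bf Keywords:} Scalar conservation law, multidimensional shock formation, degenerate blowup, level surfaces, entropy solution.\end{quote}
\begin{quote}{\bf Mathematics Subject Classification:} 35L65, 35L67\end{quote}

\section{Introduction}

\subsection{Setting of the problem and main results}

Consider the Cauchy problem
\begin{equation}\label{eq}
\p_tu+\operatorname{div}_zF(u)=0,\qquad u(0,z)=u_0(z),\qquad z\in\bR^n,\ n\ge2,
\end{equation}
where $F\in C^{p+1}(\bR;\bR^n)$, $u_0\in C^p(\bR^n)\cap L^\infty(\bR^n)$ and $1\le p\le\infty$. Throughout, $u$ is the entropy solution of Kruzhkov \cite{Kr}. Put $a=F'$. The characteristic map $\xi\mapsto\xi+ta(u_0(\xi))$ has Jacobian $1+tH(\xi)$, where
$$H(\xi)=a'(u_0(\xi))\cdot\na u_0(\xi).$$
We suppose that $H$ has a negative minimum and rescale time so that
\begin{equation}\label{min}
\min H=H(\xi_0)=-1 .
\end{equation}
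Then $u$ is classical for $t<1$, and its gradient blows up at $P^*=(1,z^*)$, where $z^*=\xi_0+a(v_0)$ and $v_0=u_0(\xi_0)$.

For $n=2$ and $p=4$, Yin and Zhu \cite{YZ} constructed a $C^2$ shock surface issuing from $P^*$ and estimated $u$ near its edge. They assumed the generic nondegenerate condition
\begin{equation}\tag{GNC}
\text{$\xi_0$ is the only minimum point of $H$, and $\na^2H(\xi_0)$ is positive definite.}
\end{equation}
Our purpose is to determine what happens under \eqref{min} alone.

Choose affine coordinates $z=(x,y)\in\bR\times\bR^{n-1}$ with $z^*=0$, $\na_yu_0(\xi_0)=0$ and $\p_xu_0(\xi_0)<0$. Write $a=(f,g)$ accordingly. The values that characteristics bring to $(t,z)$ are the zeros $v$ of
$$R(t,z,v)=u_0(z-ta(v))-v .$$
The following facts are shown at the beginning of Section 2.
\begin{itemize}
\item The zeros of $R(1,0,\cdot)$ form a compact interval $I^*\ni v_0$, possibly a single point.
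\item For $(t,z)$ near $P^*$ and $v$ near $I^*$, the equation $R=0$ is equivalent to $x=\phi(t,y,v)$, with $\phi\in C^p$.
\item If $p\ge2$, the equation $\p_v\phi=0$ is equivalent there to $t=T(y,v)$, with $T\in C^{p-1}$.
\end{itemize}
Thus $\phi$ describes the multivalued solution and $T$ is the time at which it overturns. We work in a neighbourhood of $P^*$ of the form
\begin{equation}\label{Om}
\Omega=\{(t,x,y):\ (t,y)\in B,\ \phi(t,y,v_2)<x<\phi(t,y,v_1)\},
\end{equation}
where $V=[v_1,v_2]$ is a neighbourhood of $I^*$ and $B$ is an open neighbourhood of $(1,0)$. For $p\ge2$ we put $T^*(y)=\min_{v\in V}T(y,v)$.

Let $u_-(P)$ and $u_+(P)$ be the essential upper and lower limits of $u$ at $P\in\Omega$. They will turn out to be the limits from the left and from the right in $x$. Define the jump set, the shock set and the edge by
$$S=\{P\in\Omega:u_-(P)>u_+(P)\},\qquad\Sigma=\overline S\cap\Omega,\qquad\Gamma=\Sigma\setminus S .$$
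Let $\la(v,q)=f(v)-g(v)\cdot q$, and let a bar over a function of $v$ denote its mean over $[u_+,u_-]$. On a surface $x=\vp(t,y)$, the Rankine--Hugoniot condition and the strict entropy condition read
\begin{equation}\label{RH}
\p_t\vp+\bar g\cdot\na_y\vp=\bar f,\qquad
\la(u_+,\na_y\vp)<\p_t\vp<\la(u_-,\na_y\vp).
\end{equation}
We call $P\in S$ \emph{regular} if, in some neighbourhood of $P$, the set $\Sigma$ is a Lipschitz graph $x=\vp(t,y)$ and $u$ coincides on each side with a function that is $C^p$ in the whole neighbourhood.

We say that $P^*$ has \emph{type $k$}, where $k\ge1$, if $p\ge2k+1$ and $R(1,0,\cdot)$ has a zero of order exactly $2k+1$ at $v_0$.

\begin{theorem}\label{T1}
Assume \eqref{min}. There are arbitrarily small neighbourhoods $V$ of $I^*$ and $B$ of $(1,0)$ with the following properties.

\noindent(1) $P^*\in\Sigma$ and $u\in C^p(\Omega\setminus\Sigma)$. At every $P=(t,x,y)\in\Omega$, each of the values $v=u_\pm(P)$ satisfies $x=\phi(t,y,v)$. Before time $t$, the straight characteristic carrying $v$ from the initial plane to $P$ avoids $\Sigma$, and $u=v$ on it. From every point of $\Sigma$ there issues a Lipschitz curve along which $u_-$ strictly increases and $u_+$ strictly decreases. The set $S$ is covered by countably many Lipschitz graphs $x=\vp(t,y)$, and \eqref{RH} holds at $\cH^n$-almost every point of $S$.

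\noindent(2) If $p\ge2$, then $\Sigma$ projects onto $\{(t,y)\in B:t\ge T^*(y)\}$ and $\cH^n(\Sigma)<\infty$. The points of $\Sigma$ that are not regular form a relatively closed set $\Sigma_0$, and for finite $p$
$$\cH^{\,n-1+\frac1{p-1}}(\Sigma_0)=0 .$$
In particular, $\Sigma_0$ has Hausdorff dimension at most $n-1$ if $p=\infty$.

\noindent(3) If $P^*$ has type $k$, then $T(y,\cdot)$ has at most $k$ local minimum points, and each line parallel to the $x$-axis meets $\Sigma$ at most $k$ times. For every $(t,x,y)\in\Omega\setminus\Sigma$ there is a local minimum point $w$ of $T(y,\cdot)$ such that, with
$$\varrho=|t-T(y,w)|^{\frac1{2k}}+|x-\phi(t,y,w)|^{\frac1{2k+1}},$$
we have
\begin{equation}\label{est}
|u-w|\le C\varrho,\qquad|\na_{t,x,y}u|\le C\varrho^{-2k},\qquad
|\p_tu+\p_t\phi(t,y,w)\,\p_xu|\le C\varrho^{1-2k}.
\end{equation}
If $k=1$, then also $|\p_xu|\ge C^{-1}\varrho^{-2}$.
\end{theorem}

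A single shock is obtained under the following condition, which does not restrict the order of degeneracy.

\medskip
\noindent{\bf (U)} {\it $p\ge2$ and $I^*=\{v_0\}$. On a fixed neighbourhood of $v_0$ and for all small $y$, the function $T(y,\cdot)$ decreases strictly up to some point $v^*(y)$ and increases strictly after it.}

\begin{theorem}\label{T2}
(1) Under (U), $\Sigma$ is a graph $x=\vp(t,y)$ over $\{t\ge T^*(y)\}$, and $\Gamma$ is its part over $\{t=T^*(y)\}$. We have $T^*\in C^1$, and $\vp$ is $C^1$ up to $\Gamma$. Every point of $S$ is regular and satisfies \eqref{RH}.

\noindent(2) If $P^*$ has type $1$, then (U) holds. If in addition $4\le p\le\infty$, then $\vp$ is $C^{p/2}$ up to $\Gamma$.
\end{theorem}

For odd $p$, $C^{p/2}$ means $C^{(p-1)/2,\,1/2}_{\rm loc}$. The next theorem shows that these conclusions are sharp.

\begin{theorem}\label{T3}
(1) For every $k$ there are analytic $F,u_0$ for which $P^*$ has type $k$, and lines parallel to the $x$-axis and arbitrarily close to $P^*$ meet $S$ exactly $k$ times.

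\noindent(2) For $4\le p<\infty$ and $\be>p/2$ there are $F\in C^\infty$ and $u_0\in C^p$ satisfying (GNC) for which $\vp$ is not $C^\be$ up to $\Gamma$.

\noindent(3) For $n=2$ there are $F,u_0\in C^\infty$ for which every neighbourhood of $P^*$ contains regular points at which $\vp$ is not differentiable.
\end{theorem}

\subsection{Remarks and outline of the proof}

\begin{remark}
For $p\ge3$, type $1$ is equivalent to the single inequality
\begin{equation}\label{type1}
\na^2H(\xi_0)\big(a'(v_0),a'(v_0)\big)>0,
\end{equation}
which is weaker than (GNC). For bounded data, the case $n=2$, $p=4$, $k=1$ of Theorems \ref{T1} and \ref{T2} contains the theorem of \cite{YZ}. The coordinates used there differ from ours by a shear in $x$ and possibly a reflection. The estimates there use the tangent line of $t\mapsto\phi(t,y,w)$ at $t=T^*(y)$. This changes $\phi$ by $O((t-T^*)^2)$ and $\p_t\phi$ by $O(|t-T^*|)$, which does not affect \eqref{est}.
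\end{remark}

\begin{remark}
If $F$ and $u_0$ are real analytic, then $R(1,0,\cdot)$ is analytic. It is positive near $-\infty$ and negative near $+\infty$, and its zero set is an interval. So it has one zero, of finite odd order, and Theorem \ref{T1}(3) always applies.
\end{remark}

\begin{remark}
The minimum set of $H$ is arbitrary. In particular a whole arc of characteristics may focus at $P^*$, in which case the shock is born with the positive strength $|I^*|$. If $\liminf_{|\xi|\to\infty}H>-1$, then by Lemma \ref{L1} and compactness finitely many domains $\Omega$ contain all the singularities in some slab $0\le t\le1+\delta$.
\end{remark}

\begin{remark}
In one space dimension, the Rankine--Hugoniot condition makes a shock between two smooth states smooth. Theorem \ref{T3}(3) is therefore a multidimensional effect. Our example is not of finite type, and we do not decide whether the effect occurs for analytic data. Nor do we determine the best H\"older exponent of $\na\vp$ under (U) in type $k\ge2$.
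\end{remark}

We now discuss earlier work. For a convex flux in one dimension, the structure of entropy solutions is classical: see Lax \cite{Lax}, Schaeffer \cite{Sch}, Dafermos \cite{Da}, and Tadmor and Tassa \cite{TT}, who bound the number of shocks. Fluxes with degenerate convexity are treated in \cite{CCY}. Lebaud \cite{Le} proved the $C^{p/2}$ regularity of a nondegenerate one-dimensional shock. Yin and Zhu \cite{YZ1} treated one-dimensional degeneracies of finite order and a family of flat ones, and the exponents in \eqref{est} are those found by them. For the development of nondegenerate shocks in systems, see \cite{Le,DY,BDSV}.

In several dimensions, the closest results are \cite{YZ} and the earlier paper of Nakane \cite{Na}. Nakane constructed the shock at a cusp of the characteristic map, for $C^\infty$ data, by stable manifold theory. We use his idea in the proof of Theorem \ref{T2}(2). Generic singularities of the multivalued solution are studied in \cite{IK}. For general bounded solutions with a genuinely nonlinear flux, De Lellis, Otto and Westdickenberg \cite{DOW} proved that the jump set is rectifiable. Silvestre \cite{Si} proved continuity outside it and constructed generalized characteristics. These results do not control the closure of the jump set or give smoothness away from it. We know of no earlier description of a multidimensional shock issuing from an arbitrary degenerate blowup point.

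Without (GNC) the number and arrangement of the shocks are not known in advance, so we do not start from the equation for $\vp$. We study the level surfaces of the entropy solution, a point of view related to Brenier's formulation \cite{Br}; see also Serre \cite{Se} for nonplanar fronts between constant states. Condition \eqref{min} forces $u$ to be monotone near $P^*$ in a wide cone of directions, so its level surfaces are Lipschitz graphs. The main step is Lemma \ref{key}: the gap between two level surfaces satisfies a transport inequality with \emph{constant} coefficients, so that a gap which has closed never reopens. This yields straight backward characteristics, as in the one-dimensional theory \cite{Da}. It also leads to an approximate form of the Lax--Oleinik minimum principle, which gives \eqref{est}.

Section 2 proves Theorem \ref{T1}(1), and Section 3 proves the rest of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections 4 and 5. The Appendix contains a lemma on even functions.

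\section{Construction of the shock set $\Sigma$}

We use the local comparison principle (\cite{Kr}, \cite[Section 6.2]{Da2}). It says that two bounded entropy solutions which are ordered on $\{|z-z_0|<r\}$ at time $s$ are ordered on $\{|z-z_0|<r-N(t-s)\}$ at time $t>s$. Here $N$ bounds $|a|$ on an interval containing their values. Note also that
\begin{equation}\label{Rv}
\p_vR=-1-t\,a'(v)\cdot\na_zR,\qquad \p_tR+a(v)\cdot\na_zR=0 .
\end{equation}
At a zero of $R$ the first expression equals $-(1+tH(\xi))$, where $\xi=z-ta(v)$.

\begin{lemma}\label{L1}
(i) For $t<1$, $u(t,z)$ is the only zero of $R(t,z,\cdot)$, and $\na_zu=\na u_0(\xi)/(1+tH(\xi))$. For every $z$, the zeros of $R(1,z,\cdot)$ form a compact interval. If one of them is simple, then near $(1,z)$ the solution $u$ is the $C^p$ implicit function defined by $R=0$.

\noindent(ii) For $v\in I^*$ and $\xi=-a(v)$ we have $H(\xi)=-1$, $\na_yu_0(\xi)=0$, $\p_xu_0(\xi)<0$ and $f'(v)>0$.
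\end{lemma}

\begin{proof}
(i) The function $R(t,z,\cdot)$ is positive near $-\infty$ and negative near $+\infty$. For $t<1$ it has negative derivative at each zero, so it has exactly one zero. This zero is a bounded $C^p$ solution of \eqref{eq}, hence equals $u$. Letting $t\uparrow1$ gives:
\begin{equation}\label{sign}
\text{there are no $z$ and $v<w$ with } R(1,z,v)<0<R(1,z,w).
\end{equation}
Suppose that $v'<v<v''$, that $v',v''$ are zeros of $R(1,z,\cdot)$, and that $R(1,z,v)>0$. By \eqref{sign}, $R(1,\cdot,\cdot)\ge0$ near $(z,v')$. So $\na_zR$ and $\p_vR$ both vanish there, contrary to \eqref{Rv}. The case $R(1,z,v)<0$ is excluded in the same way at $v''$. Hence the zeros form an interval.

A simple zero is therefore the only zero. It extends to a classical solution near $(1,z)$, which equals $u$ for $t<1$. By comparison it equals $u$ in a full neighbourhood of $(1,z)$.

(ii) We have $\p_vR(1,0,v)=0$ on $I^*$: this follows from \eqref{min} if $I^*=\{v_0\}$ and is clear otherwise. Hence $H(\xi)=a'(v)\cdot\na u_0(\xi)=-1$. Suppose that the nonzero vectors $\na_zR(1,0,v)$ and $\na_zR(1,0,w)$, with $v<w$ in $I^*$, were not positive multiples of each other. A small displacement of $z$ would then make $R(1,z,v)<0<R(1,z,w)$, contrary to \eqref{sign}. So all these vectors point along the negative $x$-axis, and $f'(v)=-1/\p_xu_0(\xi)>0$.
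\end{proof}

The implicit function theorem now defines $\phi\in C^p$ near $\{(1,0)\}\times I^*$. On this set $\phi=0$ and $\na_y\phi=0$. By \eqref{Rv},
\begin{equation}\label{phi}
\p_t\phi+g(v)\cdot\na_y\phi=f(v),\qquad
D:=-\p_v\phi=\frac{1+tH(\xi)}{|\p_xu_0(\xi)|},\qquad \xi=(\phi,y)-ta(v).
\end{equation}
Let $p\ge2$. Since $\na H$ vanishes at minimum points, the function $1+tH(\xi)$ of $(t,y,v)$ has gradient $(-1,0,0)$ on $\{(1,0)\}\times I^*$. Hence, near this set,
\begin{equation}\label{DT}
D=\kappa\,(T(y,v)-t),\qquad T\ge1,\qquad \na T=0\ \text{ on }\{0\}\times I^*,
\end{equation}
where $T\in C^{p-1}$ and $\kappa\in C^{p-2}$ is positive.

The functions $R(1,0,\cdot)$ and $\phi(1,0,\cdot)$ differ by a positive continuous factor. So type $k$ means that $T(0,\cdot)-1$ has a zero of order exactly $2k$ at $v_0$. Since $\p_v\xi=-a'(v_0)$ at $(1,0,v_0)$, formula \eqref{phi} also gives the criterion \eqref{type1}.

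Fix positive constants such that $f'\ge c_0$, $|a'|\le C_0$ and $|g|\le M$ near $I^*$. Fix any
\begin{equation}\label{eps}
0<\ve\le c_0/(8C_0).
\end{equation}
Since $\phi(1,0,\cdot)$ is nonincreasing and vanishes only on $I^*$, there are arbitrarily small neighbourhoods $V=[v_1,v_2]$ of $I^*$ with $D(1,0,v_i)>0$ for $i=1,2$. Take such a $V$, small in terms of $\ve$. Then take $\delta$ small in terms of $V$, and put
$$B=\{(t,y):\ |t-1|<\delta,\ |y|<M(1+2\delta-t)\}.$$
A curve with $|\dot y|\le M$, followed backwards from a point of $B$, stays in $B$ as long as $t>1-\delta$. We may assume that on $B\times V$
\begin{equation}\label{small}
|\na_y\phi|\le\ve,\qquad\text{and}\quad M|\na_yT|\le\tfrac12\ \text{ if }p\ge2 .
\end{equation}
By Lemma \ref{L1}(i) we may also assume that, near the two lateral sides of $\Omega$, $u$ is the inverse function of $\phi(t,y,\cdot)$ and $D>0$. Note that $\la(\cdot,q)$ is strictly increasing on $V$ when $|q|\le\ve$.

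Write $I(P)=[u_+(P),u_-(P)]$. We call the end points of $I(P)$ the \emph{traces} at $P$, also when they coincide.

\begin{lemma}\label{L2}
There are functions $X_v(t,y)$ on $B$, nonincreasing in $v\in V$, such that $\{u>v\}=\{x<X_v\}$ in $\Omega$ up to a null set. They are Lipschitz, with $|\p_tX_v|\le L$ and $|\na_yX_v|\le\ve$. They equal $\phi(t,y,v)$ if $t\le1$ or if $v$ is near $\p V$. The interval $I_v(t,y):=I(t,X_v(t,y),y)$ contains $v$. For almost every $v$,
\begin{equation}\label{level}
\p_tX_v+\bar g(I_v)\cdot\na_yX_v=\bar f(I_v)\quad\text{a.e. in }B,
\end{equation}
where $\bar f(I)$ and $\bar g(I)$ are the means over $I$.
\end{lemma}

\begin{proof}
As $(t,z)\to P^*$ with $t<1$, the distance from $u(t,z)$ to $I^*$ tends to zero. By Lemma \ref{L1}, there is $\delta_1>0$ such that $|\na_yu|\le-\ve\p_xu$ for $1-\delta_1<t<1$ and $|z|<3\delta_1$. Compare $u$ with its translates, starting from a time close to $1$. We get
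$$u(t,z+e)\le u(t,z)\qquad\text{for all small }e=(e_1,e')\text{ with }e_1\ge\ve|e'|,$$
in a cylinder $\{|t-1|<\delta_2,\ |z|<\delta_1\}$. This cylinder contains $\overline\Omega$ if $V$ and $\delta$ are small.

Thus $\p_xu\le0$ and $|\na_yu|\le\ve|\p_xu|$ as measures. The equation then shows that $u\in BV_{\rm loc}$ and that $|\p_tu|\le L|\p_xu|$ for some $L$. So $u$ is nonincreasing in all directions of the cone
$$K=\{(s,e_1,e'):\ e_1>L|s|+\ve|e'|\}.$$
In other words, $u_+(P)\ge u_-(P')$ whenever $P'-P\in K$. It follows that $u_\pm(P)$ is the limit of $u$ at $P$ within $P\pm K$. In particular $u_-$ and $u_+$ are also the approximate upper and lower limits of $u$. The functions $X_v(t,y)=\sup\{x:u_+(t,x,y)>v\}$ now have all the stated properties except possibly \eqref{level}.

By Vol'pert's chain rule \cite[Theorem 3.96]{AFP}, $\na_{t,z}F_i(u)=\bar a_i\na_{t,z}u$ as measures. Write $\na_{t,z}u=\nu|\na_{t,z}u|$. The equation becomes $(1,\bar a)\cdot\nu=0$, almost everywhere with respect to $|\na_{t,z}u|$. The coarea formula \cite[Theorem 3.40]{AFP} states that
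$$\na u=\int\na1_{\{u>v\}}\,dv,\qquad|\na u|=\int|\na1_{\{u>v\}}|\,dv .$$
Hence, for almost every $v$ and at almost every point of the graph of $X_v$, the vector $\nu$ is normal to the graph and orthogonal to $(1,\bar a)$. This is \eqref{level}.
\end{proof}

\begin{lemma}\label{key}
$X_v(t,y)$ is Lipschitz in $(t,y,v)$. Let $\al<\be$ lie in $V$, and put $d_{\al\be}=X_\al-X_\be\ge0$. For all $w\in[\al,\be]$, $(t,y)\in B$ and $1-\delta<s<t$,
\begin{equation}\label{gap}
d_{\al\be}(t,y)\le\Big(d_{\al\be}\big(s,y-(t-s)g(w)\big)-\frac{c_0}4(\be-\al)(t-s)\Big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that \eqref{level} holds for $\al$ and $\be$. At a point where $d_{\al\be}>0$ we have $\max I_\al\le\min I_\be$. Let $l=\max I_\be-\min I_\al\ge\be-\al$. The midpoints of $I_\al$ and $I_\be$ are at least $l/2$ apart, and $f(v)-c_0v$ is nondecreasing. Therefore
$$\bar f(I_\be)-\bar f(I_\al)\ge c_0l/2 .$$
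Moreover $|g(w)-\bar g(I_\al)|$ and $|g(w)-\bar g(I_\be)|$ are at most $C_0l$. By \eqref{level} and \eqref{eps},
$$(\p_t+g(w)\cdot\na_y)\,d_{\al\be}\le-\frac{c_0}2l+2\ve C_0l\le-\frac{c_0}4(\be-\al)\qquad\text{a.e. in }\{d_{\al\be}>0\}.$$
Integration gives \eqref{gap} on almost every line of direction $(1,g(w))$, and by continuity on all such lines.

Take $s<1$, where $X=\phi$. We get $d_{\al\be}\le C(\be-\al)$ for almost all $\al<\be$. Since $X$ is monotone in $v$, it is Lipschitz in $v$. Then \eqref{gap} extends to all $\al,\be$ by continuity.
\end{proof}

The continuity of $X$ implies that
\begin{equation}\label{I}
I(t,x,y)=\{v\in V:\ X_v(t,y)=x\}.
\end{equation}
By a \emph{$v$-line} we mean a segment $\ell(s)=(s,y_0+sg(v))$ in $B$.

\begin{lemma}\label{L4}
Let $\ell$ be a $v$-line.

\noindent(i) If $I_v(\ell(s))$ is not a point, then it lies in the interior of $I_v(\ell(t))$ for every $t>s$.

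\noindent(ii) Let $v$ be a trace at $(t,x,y)\in\Omega$, and let $\ell(t)=(t,y)$. Then $I_v(\ell(s))=\{v\}$ for $s<t$, and $X_v(\ell(s))=\phi(\ell(s),v)$ for $s\le t$. Moreover $D(t,y,v)\ge0$.

\noindent(iii) Let $\Gamma'$ be the set of points of $\Omega\setminus S$ at which $D(t,y,u)=0$. If the point of the graph of $X_v$ over $\ell(s)$ belongs to $\Gamma'$, then $v$ is interior to $I_v(\ell(t))$ for every $t>s$.
\end{lemma}

\begin{proof}
(i) If $I_v(\ell(s))=[\al,\be]$, then $d_{\al-\eta,\be+\eta}(\ell(s))\le C\eta$. By \eqref{gap}, $d_{\al-\eta,\be+\eta}(\ell(t))=0$ for small $\eta>0$.

(ii) The first assertion follows from (i). Fix a compact part of $\{\ell(s):s<t\}$ and $\eta>0$. By \eqref{I} and compactness, $I_w\subset[v-\eta,v+\eta]$ in a neighbourhood of this part, for all $w$ near $v$. For almost every such $w$, \eqref{level} gives
$$|(\p_t+g(v)\cdot\na_y)X_w-f(v)|\le C\eta$$
almost everywhere in that neighbourhood. Integrate along $v$-lines, let $w\to v$, and then let $\eta\to0$. We find that $X_v(\ell(s))$ has derivative $f(v)$. So does $\phi(\ell(s),v)$, and the two functions agree for $s<1$. Hence they agree for $s\le t$.

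Thus all traces satisfy $x=\phi(t,y,v)$. If $v=u_-$, the traces $v'$ at $(t,x',y)$ with $x'\uparrow x$ decrease to $v$, and $\phi(t,y,v')=x'<\phi(t,y,v)$. So $D(t,y,v)\ge0$. The case $v=u_+$ is symmetric.

(iii) There are traces $\al<v<\be$ over $\ell(s)$ arbitrarily close to $v$. By (ii),
$$d_{\al\be}(\ell(s))=\phi(\ell(s),\al)-\phi(\ell(s),\be)=o(\be-\al).$$
By \eqref{gap}, $d_{\al\be}(\ell(t))=0$ once $\be-\al$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Let $P\notin S\cup\Gamma'$. The traces at nearby points are close to $u(P)$ and solve $x=\phi(t,y,v)$, and $D>0$ there. By the implicit function theorem they coincide and define a $C^p$ function, with
\begin{equation}\label{grad}
\na_{t,x,y}u=\frac{(\p_t\phi,\,-1,\,\na_y\phi)}{D}\Big|_{v=u}.
\end{equation}
So $S\cup\Gamma'$ is closed in $\Omega$. By Lemma \ref{L4}(iii), $\Gamma'\subset\overline S$. Hence $\Sigma=S\cup\Gamma'$ and $\Gamma=\Gamma'$. Since $I(P^*)=I^*$ and $D(1,0,\cdot)=0$ on $I^*$, we have $P^*\in\Sigma$.

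The assertion on backward characteristics follows from Lemma \ref{L4}(ii) and (iii). For $P\in\Sigma$ and $v\in I(P)$, the graph of $X_v$ over the forward $v$-line is the required curve, by (i) and (iii).

Finally, $S$ is covered by the graphs of $X_v$ for a countable dense set of values $v$ that satisfy \eqref{level}. That equation is the first relation in \eqref{RH}. It says that $\p_tX_v$ is the mean over $[u_+,u_-]$ of the strictly increasing function $\la(\cdot,\na_yX_v)$, which gives the second relation.
\end{proof}

\section{Behavior of the solution near $\Sigma$ and proof of Theorem \ref{T1}}

From now on $p\ge2$. For $(t,y)\in B$ put
$$Z(t,y)=\{v\in V:D(t,y,v)\le0\}=\{v\in V:T(y,v)\le t\}.$$

\begin{lemma}\label{count}
There is a point of $\Sigma$ over $(t,y)$ if and only if $Z(t,y)\ne\emptyset$. The number of such points is at most the number of components of $Z(t,y)$. For each such point $P$, the interval $I(P)$ contains a zero of $D(t,y,\cdot)$.
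\end{lemma}

\begin{proof}
If $v\in Z(t,y)$, then $(t,X_v,y)\in\Sigma$, because off $\Sigma$ the interval $I$ is a single value at which $D>0$. If $P\in\Sigma$, then $I(P)$ contains a zero of $D$: this is clear on $\Gamma=\Gamma'$, and on $S$ it follows from Rolle's theorem. For two different points over $(t,y)$, the intervals $I(P)$ are disjoint, and $\phi$ is strictly smaller at the traces of the upper interval than at those of the lower one. So $D>0$ somewhere between the two intervals.
\end{proof}

The next two lemmas keep the traces away from the folds of the multivalued solution.

\begin{lemma}\label{fold}
A trace at $(t,x,y)$ is never an end point of an open interval on which $D(t,y,\cdot)<0$.
\end{lemma}

\begin{proof}
Let $v$ be a trace, and suppose that $D(t,y,\cdot)<0$ on $[w,v)$. The other case is symmetric. Let $\ell$ be the $v$-line with $\ell(t)=(t,y)$. For $s<t$ put $\be_s=\max I_w(\ell(s))$. By Lemma \ref{L4}(ii), $w\le\be_s<v$ and $D(\ell(s),\be_s)\ge0$. Hence $\be_s\to v$ as $s\uparrow t$.

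By \eqref{phi}, the derivative of $\phi(\ell(\cdot),r)-\phi(\ell(\cdot),v)$ is $O(|v-r|)$. Since $\phi(t,y,\be_s)<\phi(t,y,v)$, it follows that
$$d_{wv}(\ell(s))=\phi(\ell(s),\be_s)-\phi(\ell(s),v)\le C(t-s)(v-\be_s)=o(t-s).$$
But $d_{wv}(\ell(s'))>0$ for all $s'<t$, so \eqref{gap} gives $d_{wv}(\ell(s))\ge\frac{c_0}4(v-w)(t-s)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{LO}
Let $v$ be a trace at $(t,x,y)$, let $w\in V$, and put $\tau_{vw}=(t-\min T(y,r))_+$, where the minimum is over $r$ between $v$ and $w$. Then
\begin{equation}\label{eLO}
\int_v^w\big(x-\phi(t,y,r)\big)\,dr\ge-2\ve C_0\,\tau_{vw}(w-v)^2 .
\end{equation}
Equivalently,
\begin{equation}\label{eLO2}
\int_0^1(1-\theta)\,D\big(t,y,v+\theta(w-v)\big)\,d\theta\ge-2\ve C_0\,\tau_{vw}.
\end{equation}
Moreover, with $\phi_r=\phi(\cdot,\cdot,r)$, we have almost everywhere in $B$
\begin{equation}\label{cons}
\p_t\int_V(X_r-\phi_r)\,dr+\operatorname{div}_y\int_Vg(r)(X_r-\phi_r)\,dr=0 .
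\end{equation}
\end{lemma}

\begin{proof}
By \eqref{level}, \eqref{phi} and Fubini's theorem, at almost every point of $B$ we have, for almost every $r$,
\begin{equation}\label{defect}
(\p_t+g(r)\cdot\na_y)(X_r-\phi_r)=\big(\text{mean of }\la(\cdot,q)\text{ over }I_r\big)-\la(r,q),\qquad q=\na_yX_r .
\end{equation}
Two ordered functions that touch at a common point of differentiability have the same gradient there. So $q$ is constant on each nontrivial interval $I_r$. The right side of \eqref{defect} therefore has integral zero over each such interval, and nonpositive integral over any upper subinterval of it. It vanishes where $I_r=\{r\}$. Integration over $V$ gives \eqref{cons}.

Since $x=\phi(t,y,v)$, \eqref{eLO} and \eqref{eLO2} are equivalent by Taylor's formula. They are obvious if $\tau_{vw}=0$. Assume $\tau_{vw}>0$ and $w<v$; the case $w>v$ is symmetric. Let $\ell$ be the $v$-line with $\ell(t)=(t,y)$, and put $A=\int_w^v(X_r-\phi_r)\,dr$.

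Since $\Sigma$ is closed, $I_v=\{v\}$ in a neighbourhood of $\{\ell(s):s<t\}$. There the only interval $I_r$ that is cut by $[w,v]$ is $I_w$, and $[w,v]$ contains an upper subinterval of it. So the integral of \eqref{defect} over $[w,v]$ is nonpositive, and almost everywhere in this neighbourhood
$$(\p_t+g(v)\cdot\na_y)A\le\int_w^v|g(v)-g(r)|\,|\na_y(X_r-\phi_r)|\,dr\le\ve C_0(v-w)^2 .$$
By continuity the integrated inequality holds on $\ell$ itself.

Let $s_0=\max(1,t-2\tau_{vw})<t$. By \eqref{DT} and \eqref{small}, $\phi(\ell(s_0),\cdot)$ is nonincreasing on $[w,v]$. For $r\in[w,v]$, the trace $\be=\max I_r(\ell(s_0))$ lies in $[r,v]$. Hence $X_r=\phi_\be\le\phi_r$ at $\ell(s_0)$, and $A(\ell(s_0))\le0$. Therefore $A(t,y)\le2\ve C_0\tau_{vw}(v-w)^2$. Since $X_r(t,y)\ge x$ for $r\le v$, we obtain \eqref{eLO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
We may assume $p<\infty$. The projection of $\Sigma$ is given by Lemma \ref{count}. Regularity is an open condition in $\Sigma$, so $\Sigma_0$ is relatively closed. We cover $\Sigma_0$ by two small sets.

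Let $N_1$ be the image of $\{\p_vT=0\}$ under the $C^{p-1}$ map
$$(y,v)\mapsto\big(T(y,v),\ \phi(T(y,v),y,v),\ y\big).$$
The $v$-derivative of this map vanishes on $\{\p_vT=0\}$. By \cite[Theorem 3.4.3]{Fe}, a $C^j$ map on an open subset of $\bR^n$ sends the set where its rank is at most $n-1$ to an $\cH^{n-1+1/j}$-null set. So $N_1$ is $\cH^{n-1+1/(p-1)}$-null. If $P\in\Sigma\setminus N_1$, then $D>0$ at both traces of $P$, by Lemma \ref{fold}. In particular $\Gamma\subset N_1$.

For rational $\al<\be$ in $V$, let $E_{\al\be}=\{d_{\al\be}=0\}\subset B$. Since $|\na_yd_{\al\be}|\le2\ve$, \eqref{gap} shows that with each of its points $(s,y_0)$ the set $E_{\al\be}$ contains the part in $B$ of the open cone
$$2\ve\,|y-y_0-(t-s)g(\al)|<\tfrac{c_0}4(\be-\al)(t-s).$$
Hence the boundary of $E_{\al\be}$ in $B$ lies in a Lipschitz hypersurface of $\bR^n$. Let $N_2$ be the union of the graphs of the $X_\al$ over these boundaries. It has $\sigma$-finite $\cH^{n-1}$ measure.

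Let $P=(t,x,y)\in\Sigma\setminus(N_1\cup N_2)$. Choose rationals $u_+(P)<\al<\be<u_-(P)$ and $\eta>0$ such that, near $(t,y)$,
$$D>0\quad\text{on}\quad[u_+(P)-\eta,\al]\cup[\be,u_-(P)+\eta].$$
As $P\notin N_2$, we have $X_\al=X_\be=:\vp$ near $(t,y)$. At points near $P$ with $x<\vp$, the traces lie in $[\be,u_-(P)+\eta]$ and solve $x=\phi$. So these points are not in $\Sigma$, and $u$ equals there the inverse of $\phi(t,y,\cdot)$ on that interval. This inverse is $C^p$ in a full neighbourhood of $P$. The side $x>\vp$ is treated in the same way. Thus $P$ is regular, and $\Sigma_0\subset N_1\cup N_2$.

In particular $\cH^n(\Gamma)=0$. The set $S$ lies in countably many graphs with a common Lipschitz constant. By Lemma \ref{count} and the area formula,
$$\cH^n(S)\le C\int_B\#\{v\in V:T(y,v)=t\}\,dt\,dy\le C\int_{|y|<3M\delta}\int_V|\p_vT|\,dv\,dy<\infty .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(3)]
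On a fixed neighbourhood of $(1,0,v_0)$, both $\p_v^{2k}T$ and $\kappa$ lie between positive constants. The constants $c,C$ below depend only on $k$ and on bounds on this neighbourhood. They do not depend on $\ve$, $V$ or $\delta$.

If $V$ and $\delta$ are small, then $\p_vT(y,v_1)<0<\p_vT(y,v_2)$. By Rolle's theorem $\p_vT(y,\cdot)$ has at most $2k-1$ zeros. So $T(y,\cdot)$ has at most $k$ local minimum points. Each component of $Z(t,y)$ contains one of them, and Lemma \ref{count} gives the bound on the number of points of $\Sigma$.

Let $(t,x,y)\notin\Sigma$ and $u=u(t,x,y)$. Choose a local minimum point $w$ such that
$$\gamma(\theta)=T\big(y,u+\theta(w-u)\big)-T(y,w)$$
is nonincreasing on $[0,1]$. Put
$$h=\gamma(0),\qquad r=|u-w|,\qquad\tau=t-T(y,w),\qquad\varsigma=x-\phi(t,y,w).$$
On the segment from $u$ to $w$ we have $D=\kappa(\gamma-\tau)$. In particular $h>\tau$.

We have $0\le\gamma\le h$ and $cr^{2k}\le\gamma^{(2k)}\le Cr^{2k}$. Taking a finite difference of order $2k$ gives $r^{2k}\le Ch$. The interpolation inequality $\|\gamma'\|_\infty\le C(\|\gamma\|_\infty+\|\gamma^{(2k)}\|_\infty)$ then gives $|\gamma'|\le Ch$. Since $\gamma(0)=h$ and $\gamma(1)=0$, we obtain
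\begin{equation}\label{poly}
r^{2k}\le Ch,\qquad\int_0^1\gamma\,d\theta\ge ch,\qquad\int_0^1(1-\theta)(h-\gamma)\,d\theta\ge ch .
\end{equation}
Suppose $\tau>0$. Then $\tau_{uw}=\tau<h$. Insert $\gamma-\tau=(h-\tau)-(h-\gamma)$ in \eqref{eLO2} and use \eqref{poly}. This gives $C(h-\tau)\ge(c-2\ve C_0)h$. We fix $\ve$ so small that $2\ve C_0\le c/2$. Then
\begin{equation}\label{Dlow}
c(h+|\tau|)\le D(t,y,u)\le C(h+|\tau|).
\end{equation}
For $\tau\le0$, \eqref{Dlow} is immediate.

Next, $|\varsigma|=r\,\big|\int_0^1\kappa(\gamma-\tau)\,d\theta\big|$. By \eqref{poly},
$$r\,(cr^{2k}-C|\tau|)\le|\varsigma|\le C(h+|\tau|)^{1+\frac1{2k}} .$$
The left inequality gives $r\le C\varrho$, and the right one gives $\varrho^{2k}\le C(h+|\tau|)$. With \eqref{grad} and \eqref{Dlow}, this proves the first two estimates in \eqref{est}. For the third,
$$|\p_tu+\p_t\phi(t,y,w)\p_xu|=\frac{|\p_t\phi(t,y,u)-\p_t\phi(t,y,w)|}{D(t,y,u)}\le\frac{Cr}{h+|\tau|}\le C(h+|\tau|)^{\frac1{2k}-1}\le C\varrho^{1-2k}.$$
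If $k=1$, then $h\le Cr^2\le C\varrho^2$. So $D(t,y,u)\le C\varrho^2$, which is the lower bound for $|\p_xu|$.
\end{proof}

\section{Regularity of a single shock surface and proof of Theorem \ref{T2}}

\begin{lemma}\label{one}
Suppose that, for all $(t,y)$ in an open set $B'\subset B$, the set $Z(t,y)$ is a nontrivial interval with $D<0$ in its interior. Then over $B'$ the set $\Sigma$ is a locally Lipschitz graph $x=\vp(t,y)$, with $|\na_y\vp|\le\ve$, and it consists of regular points. Moreover $D>0$ at both traces.
\end{lemma}

\begin{proof}
By Lemma \ref{count} there is exactly one point $P\in\Sigma$ over $(t,y)$, and $I(P)\supset Z(t,y)$. Locally $\vp=X_w$ for any fixed $w$ with $D(t,y,w)<0$. By Lemma \ref{fold}, the traces lie outside $Z(t,y)$. Let $U_-$ and $U_+$ be the inverses of $\phi(t,y,\cdot)$ above and below $Z(t,y)$. They are $C^p$ near the graph, and $u=U_-$ for $x<\vp$, $u=U_+$ for $x>\vp$.
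\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
The minimum point $v^*(y)$ is unique. So it is continuous in $y$, and $T^*\in C^1$. The set $\Sigma$ is the graph of the continuous function $\vp=X_{v^*(y)}(t,y)$ over $\{t\ge T^*(y)\}$. For $t=T^*(y)$ the function $\phi(t,y,\cdot)$ is strictly decreasing, so the corresponding point lies in $\Gamma$. For $t>T^*(y)$, Lemma \ref{one} applies. It remains to prove that $\na\vp$ is continuous up to $\Gamma$.

\emph{Step 1: rays.} Let $\mathcal V=(1,\bar a)$, with the mean taken over $[U_+,U_-]$. This is a $C^p$ vector field near $S$. By \eqref{RH}, locally $|\mathcal V\cdot\na(x-\vp)|\le C|x-\vp|$ almost everywhere. Gronwall's inequality holds on almost every trajectory, hence on all of them by continuity. So $S$ is invariant under the flow of $\mathcal V$. We call the trajectories in $S$ \emph{rays}.

By \eqref{small}, $t-T^*(y)$ increases along a ray at a rate of at least $1/2$. Followed backwards, the ray through $(t,x,y)\in S$ therefore reaches $\Gamma$ at a time $t_0\ge t-2(t-T^*(y))$.

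Put $D_\pm=D(t,y,u_\pm)$, $q_\pm=\na_y\phi(t,y,u_\pm)$ and $\omega=1/D_++1/D_-$. Formula \eqref{grad} holds for $U_\pm$. Hence along a ray
\begin{equation}\label{udot}
\dot u_\pm=\frac{\la(u_\pm,q_\pm)-(\bar f-\bar g\cdot q_\pm)}{D_\pm}.
\end{equation}
Thus $|\frac d{dt}\log(u_--u_+)|\le C\omega$. The strength $u_--u_+$ tends to zero at $\Gamma$, so
\begin{equation}\label{div}
\int_{t_0}^t\omega\,ds=\infty .
\end{equation}

\emph{Step 2: the slope along a ray.} The flow transports tangent planes. So if $\vp$ is differentiable at one point of a ray, it is differentiable at all its points. Let $q=\na_y\vp$. A spatial tangent vector $(q\cdot Y,Y)$ evolves by the linearized flow, and the derivative of $U_\pm$ along it is $-(q-q_\pm)\cdot Y/D_\pm$. This gives
\begin{equation}\label{ric}
\dot q=-\sum_\pm\frac{b_\pm(q)}{D_\pm}\,(q-q_\pm),\qquad
b_\pm(q)=\int_0^1\theta\,(f'-q\cdot g')\big(\theta u_\pm+(1-\theta)u_\mp\big)\,d\theta .
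\end{equation}
For $|q|\le\ve$ we have $b_\pm\ge7c_0/16$ and $|\na_qb_\pm|\le C_0/2$. Two solutions $q,\tilde q$ bounded by $\ve$ therefore satisfy
$$\frac d{dt}|q-\tilde q|\le-\frac{c_0}4\,\omega\,|q-\tilde q| .$$
By \eqref{div}, equation \eqref{ric} has at most one solution on $(t_0,t]$ that is bounded by $\ve$.

\emph{Step 3: continuity.} Let $P_i\to P\in S$ be points of differentiability at which $\na_y\vp$ converges. Their rays converge to the ray of $P$, locally uniformly on $(t_0,t]$. The slopes along them converge to a solution of \eqref{ric} bounded by $\ve$. By Step 2 the limit of $\na_y\vp(P_i)$ depends only on $P$. So $\na_y\vp$ agrees almost everywhere with a continuous function, and so does $\p_t\vp=\bar f-\bar g\cdot\na_y\vp$. Hence $\vp\in C^1$ for $t>T^*(y)$, and \eqref{RH} holds everywhere on $S$.

Finally, let $Q\in\Gamma$, and let $q^*$ be the value of $\na_y\phi$ at $Q$, with $v=u(Q)$. For $P\in S$, let $\eta(P)$ be the supremum of $|q_\pm-q^*|$ on the backward ray of $P$. By \eqref{ric}, the bounded function $J=(|q-q^*|-\eta(P))_+$ satisfies $\dot J\le-\frac{c_0}4\omega J$ on that ray. So $J=0$, by \eqref{div}. As $P\to Q$, the whole backward ray tends to $Q$, and $\eta(P)\to0$. Thus $\na_y\vp(P)\to q^*$, and $\p_t\vp$ converges as well.
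\end{proof}

For part (2) we use the centre-stable manifold theorem \cite{Ke,Sh}. Let a $C^j$ vector field, $1\le j<\infty$, vanish at a point. Then there is a $C^j$ manifold through this point, tangent to the sum of the generalized eigenspaces with nonpositive real part, which contains every forward orbit that stays in a sufficiently small neighbourhood of the point.

\begin{proof}[Proof of Theorem \ref{T2}(2)]
In type $1$ we have $\p_v^2T>0$, so (U) holds. It suffices to treat each finite $p\ge4$; put $j=p-2$. It also suffices to prove the regularity near each $Q\in\Gamma$, because every ray comes from $\Gamma$ and the flow of $\mathcal V$ is $C^p$. At points of $\Gamma$ we have $D=D_v=0$, $D_t<0$ and $D_{vv}>0$.

\emph{Step 1: a nonsingular system for the rays.} Write $u_-=m+r$ and $u_+=m-r$. For any $C^1$ function $w(v)$, let $\langle w\rangle=\frac12\int_{-1}^1w(m+\theta r)\,d\theta$. Then
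\begin{equation}\label{ibp}
w(m+r)-\langle w\rangle=r\,w^\sharp,\qquad w^\sharp=\frac12\int_{-1}^1(1+\theta)\,w'(m+\theta r)\,d\theta .
\end{equation}
On $\Sigma$ we have $\langle D\rangle=0$. Near $Q$ this equation is equivalent to $t=\Theta(y,m,r)$, where $\Theta\in C^{p-1}$ is even in $r$. The function $\Phi(y,m,r)=\phi(\Theta,y,m+r)$ is also $C^{p-1}$ and even in $r$. At points of $\Gamma$,
\begin{equation}\label{Th}
\Theta_m=\Phi_m=0,\qquad\Theta_{rr}=-D_{vv}/(3D_t)>0 .
\end{equation}
Define the $C^j$ functions
$$E(y,m,r)=\frac{D(\Theta,y,\cdot)^\sharp}{\la(\cdot,q)^\sharp}\quad\text{with }q=\na_y\phi(\Theta,y,m+r),\qquad\check E(y,m,r)=E(y,m,-r).$$
The denominator is positive. By \eqref{udot} and \eqref{ibp}, on $S$ we have $\dot u_-=1/E>0$ and $\dot u_+=1/\check E<0$. In a new time $\sigma$ with $dt/d\sigma=E\check E$, the backward rays solve
\begin{equation}\label{sys}
y'=\langle g\rangle E\check E,\qquad m'=\tfrac12(E+\check E),\qquad r'=\tfrac12(\check E-E).
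\end{equation}
This system is $C^j$ and invariant under $r\mapsto-r$. The points of $\Gamma$ are equilibria of it.

At $Q$ we have $dE=b\,(dm+\frac13dr)+e\cdot dy$, where $b=D_{vv}/\p_v\la>0$ and $e\in\bR^{n-1}$. The linearization of \eqref{sys} is thus
$$y'=0,\qquad m'=bm+e\cdot y,\qquad r'=-br/3 .$$
So the centre-stable manifold is a graph $m=\mu(y,r)$ with $\mu\in C^j$.

The backward ray of a point near $Q$ stays near $Q$ and converges to an equilibrium. Hence the graph contains the points of $\Sigma$ near $Q$, and also their reflections in $r$. Every $y$ near that of $Q$ and every small $r\ge0$ come from such a point, by the intermediate value theorem in $t$. Therefore $\mu$ is even in $r$, and $\mu(y,0)=v^*(y)$.

\emph{Step 2: counting derivatives.} Near $Q$, the surface $\Sigma$ is parametrized by the even $C^j$ functions
$$t=\mathcal T(y,r)=\Theta(y,\mu,r),\qquad x=\mathcal X(y,r)=\Phi(y,\mu,r).$$
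Let $\rho=r^2$. By Lemma \ref{even}(i), $\mathcal T$, $\bar f$ and $\bar g$ are $C^{j/2}$ functions of $(y,\rho)$. By \eqref{Th} and both parts of Lemma \ref{even}, so are
$$\na_y\mathcal T=\Theta_y+\Theta_m\na_y\mu,\qquad\na_y\mathcal X=\Phi_y+\Phi_m\na_y\mu .$$
The gradient of $\vp$ solves the linear system
$$\p_t\vp\,\na_y\mathcal T+\na_y\vp=\na_y\mathcal X,\qquad\p_t\vp+\bar g\cdot\na_y\vp=\bar f .$$
This system is nonsingular near $Q$, because $1-\bar g\cdot\na_y\mathcal T\ge1/2$ on $\Gamma$ by \eqref{small}. So $\na_{t,y}\vp$ is a $C^{j/2}$ function of $(y,\rho)$.

By \eqref{Th}, $\p_\rho\mathcal T>0$ on $\Gamma$. Since $j/2\ge1$, the map $(y,\rho)\mapsto(y,\mathcal T)$ is a $C^{j/2}$ diffeomorphism up to the boundary. Hence $\na\vp\in C^{j/2}$, that is, $\vp\in C^{p/2}$ up to $\Gamma$.
\end{proof}

\section{Examples and proof of Theorem \ref{T3}}

For parts (1) and (2) take $F=(u^2/2,0,\dots,0)$. Let $h(y,v)\ge0$ be defined for $|v|<1$, with $h(0,0)=0$ and $\int_0^{\pm1}h\,dv=\pm\infty$. Put
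$$\phi(t,y,v)=(t-1)v-\int_0^vh(y,r)\,dr,$$
and define $u_0:\bR^n\to(-1,1)$ by $x=\phi(0,y,u_0)$. Then $H=-1/(1+h)$ and $T=1+h$.

\begin{proof}[Proof of Theorem \ref{T3}(1)]
Take
$$h=|y|^2+\frac1{1-v^2}\prod_{i=1}^k\Big(v-\frac{i\sin y_1}{2k}\Big)^2 .$$
Then $u_0$ is analytic and $P^*$ has type $k$. Let $y$ be small with $y_1\ne0$, and let $t=1+|y|^2$. Then $\phi(t,y,\cdot)$ is strictly decreasing and $D$ has $k$ zeros. So there are $k$ distinct points of $\Gamma$ over $(t,y)$. Since $g=0$, Lemma \ref{L4}(iii) gives $k$ distinct points of $S$ over $(t',y)$ for $t'$ slightly larger than $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Choose $p<s<\min(p+1,2\be)$. Take $h=|y|^2+h_0(v)$, where $h_0$ is smooth and positive for $v\ne0$, and $h_0=(v^3+|v|^s)'$ near $0$. Then $u_0\in C^p$ and (GNC) holds. At $y=0$ and $t=1+\tau$, identity \eqref{cons} gives the equal area rule $\int_{u_+}^{u_-}(\phi-\vp)\,dv=0$. Put $v=\tau^{1/2}w$, $\vp=\tau^{3/2}\tilde x$ and $\eta=\tau^{(s-3)/2}$. The rule becomes
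$$\int\big(w-w^3-\eta|w|^s-\tilde x\big)\,dw=0,$$
where the integral is taken between the outer zeros of the integrand. The left side is strictly decreasing in $\tilde x$. It equals $-2\tilde x-\frac{2\eta}{s+1}+o(|\tilde x|+\eta)$. Hence
$$\vp(1+\tau,0)=-\frac{\tau^{s/2}}{s+1}\,(1+o(1)).$$
Since $s/2<\be$ and $s/2$ is not an integer, $\vp\notin C^\be$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(3)]
We arrange that the interval of values $[-1,1]$ focuses at points $y_j\to0$. On one side of $y_j$ it collapses starting from its upper end, and on the other side starting from its lower end. The two orders of collapse produce different slopes of the shock.

\emph{Step 1: the data.} Let $f(v)=v$, and choose $g\in C_c^\infty(-1,1)$ with
$$\int g\,dv=0,\qquad\int v^2g\,dv\ne0 .$$
Let $\psi\in C^\infty(-2,2)$ be odd, with $\psi=0$ on $[-1,1]$, $\psi''>0$ on $(1,2)$ and $\psi(2-)=\infty$. Let $\chi\in C_c^\infty(-\frac14,\frac14)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\frac18,\frac18]$. Put $y_j=2^{-j}$, $s_j=e^{-j^2}$, $\eta_j=s_j^2$, and
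\begin{align*}
Y(y,v)&=-\psi(v)+\sum_{j\ge j_0}\chi\big(2^j(y-y_j)\big)\Big(-s_jv+\eta_j\big(y-y_j+s_jg(v)\big)v^2\Big),\\
\phi(t,y,v)&=(t-1)v+Y\big(y-(t-1)g(v),v\big).
\end{align*}
The function $Y$ is smooth. For large $j_0$ we have $\p_vY\le0$ and $|g'\p_yY|\le1/2$, so $\p_v\phi<0$ for $t<1$. The equation $x=\phi(0,y,u_0)$ therefore defines a bounded $u_0\in C^\infty(\bR^2)$. For this $u_0$, the equation $R=0$ is equivalent to $x=\phi(t,y,v)$, and \eqref{phi} holds for all $(t,y)$ and $|v|<2$. Hence $\min H=-1$, and $P^*=(1,0,0)$ is a blowup point with $I^*=[-1,1]$. We can take $c_0=1$.

Let $j$ be large. For small $\tilde t=t-1-s_j$ and $\tilde y=y-y_j$,
\begin{equation}\label{loc}
\phi=\tilde tv-\psi(v)+\eta_j\big(\tilde y-\tilde tg(v)\big)v^2,\qquad
D=\psi'(v)-\tilde t\big(1-\eta_j(v^2g)'\big)-2\eta_j\tilde yv .
\end{equation}
Fix $t_j$ slightly larger than $1+s_j$. For $(t,y)$ near $(t_j,y_j)$, the function $D$ has exactly two zeros, both simple, and is negative between them. By Lemma \ref{one}, $\Sigma$ is there a graph $x=\vp(t,y)$ of regular points. These points tend to $P^*$ as $j\to\infty$. We shall show that $\vp(t_j,\cdot)$ is not differentiable at $y_j$ when $j$ is large.

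\emph{Step 2: a consequence of differentiability.} Let $\tilde y\ne0$ be small, and put $\zeta=\eta_j|\tilde y|$. By \eqref{loc}, $D>0$ on $V$ when $\tilde t=-5\zeta$. Thus $T^*(y)>1+s_j-5\zeta$, and $X=\phi$ for $\tilde t\le-5\zeta$. In particular $d_{-1,1}=10\zeta$ at $\tilde t=-5\zeta$. Apply \eqref{gap} with $w=1$, where $g(1)=0$. It shows that $X_v$ is independent of $v\in[-1,1]$ for $\tilde t\ge15\zeta$. Define
$$G_j(y)=\int_1^{t_j}\!\!\int_{-1}^1g(v)\Big(X_v(t,y)-1_{\{\tilde t<0\}}\,\phi(t,y,v)\Big)\,dv\,dt .$$
Since $\int g=0$, only the times $-5\zeta\le\tilde t\le15\zeta$ contribute. At these times $X_v$ and $\phi$ are $O(\zeta)$ for $|v|\le1$, uniformly in $j$. So $G_j=O(\zeta^2)$.

Integrate \eqref{cons} over $1<t<t_j$. We find that, near $y_j$, the derivative $G_j'$ differs by a smooth function from
$$-\int_{u_+}^{u_-}\big(\vp(t_j,y)-\phi(t_j,y,v)\big)\,dv .$$
Here $u_\pm=U_\pm(t_j,\vp,y)$ with smooth $U_\pm$. If $\vp(t_j,\cdot)$ is differentiable at $y_j$, then so is $G_j'$. In that case $G_j(y)/\zeta^2$ has the same limit as $y\to y_j$ from both sides.

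Suppose that this happens for infinitely many $j$. Along these $j$ we can choose $\tilde y_j>0$, as small as we wish, such that with $\zeta_j=\eta_j\tilde y_j$
\begin{equation}\label{contra}
\zeta_j^{-2}\big(G_j(y_j+\tilde y_j)-G_j(y_j-\tilde y_j)\big)\to0 .
\end{equation}

\emph{Step 3: the limit of the rescaled solution.} Fix a sign, $\sigma\in[-5,15]$ and $\tilde x\in\bR$. Let $\hat v_j$ be a trace at the point with $\tilde t=\sigma\zeta_j$, $x=\tilde x\zeta_j$ and $\tilde y=\pm\tilde y_j$. By \eqref{loc}, at these $(t,y)$,
$$\phi/\zeta_j=\sigma v\pm v^2-\psi(v)/\zeta_j+O(\eta_j).$$
Hence $\psi(\hat v_j)=O(\zeta_j)$. So every limit point of $\hat v_j$ lies in $[-1,1]$, and $\zeta_j^{-1}\int_0^{\hat v_j}\psi\to0$.

Divide \eqref{eLO} by $\zeta_j$, with $v=\hat v_j$ and $w\in[-1,1]$. Here $\tau_{vw}\le20\zeta_j$. Since the points tend to $P^*$, we may take $\ve$ arbitrarily small as $j\to\infty$. It follows that every limit point of $\hat v_j$ maximizes
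$$w\mapsto\tfrac12\sigma w^2\pm\tfrac13w^3-\tilde xw\qquad\text{on }[-1,1].$$
Let $\Pi_\pm(\sigma,\cdot)$ be the derivative of the least concave majorant of $\frac12\sigma w^2\pm\frac13w^3$ on $[-1,1]$. Let $|v|<1$. Every maximizer is larger than $v$ if $\tilde x<\Pi_\pm(\sigma,v)$, and smaller than $v$ if $\tilde x>\Pi_\pm(\sigma,v)$. Therefore $X_v/\zeta_j\to\Pi_\pm(\sigma,v)$. By dominated convergence,
$$\frac{G_j(y_j\pm\tilde y_j)}{\zeta_j^2}\to\int_{-1}^1g\,\Lambda_\pm\,dv,\qquad
\Lambda_\pm(v)=\int_{-5}^{15}\Big(\Pi_\pm(\sigma,v)-1_{\{\sigma<0\}}(\sigma v\pm v^2)\Big)\,d\sigma .$$

\emph{Step 4: the two limits differ.} By symmetry, $\Lambda_-(v)=-\Lambda_+(-v)$. For the sign $+$, the line through the point $w=1$ of the cubic that is tangent to it elsewhere touches it at $w=-(3\sigma+2)/4$. On $[-1,1]$, the majorant equals the cubic to the left of this point and is affine to the right of it. Thus $\Pi_+(\sigma,\cdot)$ is Lipschitz, with
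$$\p_v\Pi_+=(\sigma+2v)\,1_{\{\sigma<-(4v+2)/3\}} .$$
Consequently
$$\Lambda_+'(v)=\int_0^{-(4v+2)/3}(\sigma+2v)\,d\sigma=\frac{2-4v-16v^2}9 .$$
So $\Lambda_+(v)-\Lambda_-(v)=\Lambda_+(v)+\Lambda_+(-v)={\rm const}-\frac49v^2$. The left side of \eqref{contra} therefore tends to $-\frac49\int v^2g\,dv\ne0$. This contradiction completes the proof.
\end{proof}

\section{Appendix}

Part (i) of the following lemma is a version with parameters of Whitney's theorem on even functions \cite{Wh}.

\begin{lemma}\label{even}
Let $j\ge2$, and let $w(y,r)\in C^j$ be even in $r$. Put $\rho=r^2$.

\noindent(i) $w$ is a $C^{j/2}$ function of $(y,\rho)$ up to $\rho=0$.

\noindent(ii) If $w(y,0)=0$ and $\tilde w\in C^{j-1}$ is even in $r$, then $w\tilde w$ is also a $C^{j/2}$ function of $(y,\rho)$ up to $\rho=0$.
\end{lemma}

\begin{proof}
Let $W\in C^i$ be even in $r$, and let $\p^\gamma=\p_y^\be\p_\rho^l$ with $|\gamma|\le i$. Expand $\p_y^\be W$ in $r$ to order $i-|\be|$. The Taylor polynomial is a polynomial in $\rho$ with coefficients continuous in $y$. Since $\p_\rho=(2r)^{-1}\p_r$, applying $\p_\rho^l$ to the remainder gives $o(r^{i-|\be|-2l})$, locally uniformly in $y$. Hence
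\begin{equation}\label{wh}
\p^\gamma W\ \text{ is continuous up to $\rho=0$ if $2|\gamma|\le i$, and is $O(r^{i-2|\gamma|})$ otherwise.}
\end{equation}
This proves (i) for even $j$. For odd $j$, the derivatives of order $(j+1)/2$ are $O(\rho^{-1/2})$. So those of order $(j-1)/2$ are H\"older continuous with exponent $1/2$.

For (ii), let $|\gamma|\le\lceil j/2\rceil$, and note that $\lceil j/2\rceil\le j-1$. Apply Leibniz's rule to $\p^\gamma(w\tilde w)$. In every term except $w\,\p^\gamma\tilde w$, at most $(j-1)/2$ derivatives fall on $\tilde w$, so that factor is continuous by \eqref{wh}. Since $w=O(r^2)$, the remaining term is $O(r)$ if $2|\gamma|\le j$, and $O(1)$ if $2|\gamma|=j+1$. Thus $w\tilde w$ satisfies \eqref{wh} with $i=j$ for these $\gamma$, and we conclude as in (i).
\end{proof}

\end{document}
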